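\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\def\PG{\mathrm{PG}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\F{\mathbb{F}}

\title{Proving the minimality of field reduced cones\\ by counting secant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Van de Voorde: if every point of a planar blocking set lies on at least two tangent lines, then field reduction turns a cone over this set, with an $(nt-kt-2)$-dimensional vertex, into a minimal blocking set with respect to $(k-1)$-spaces in $\PG(n-1,q^t)$. The proof counts the secant lines through a point of the cone. It is self-contained and has no case distinction. We also show that the hypothesis on tangent lines is best possible, and we reprove the minimality of Van de Voorde's second construction by the same method.
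\end{abstract}

\section{Introduction}

This note concerns the paper \cite{VdV}, in which Van de Voorde, building on work of Mazzocca, Polverino and Storme \cite{MPS}, obtains blocking sets in $\PG(n-1,q^t)$ from cones in $\PG(nt-1,q)$ over a planar blocking set $\bar B$. Its main result \cite[Theorem 4.4]{VdV} says that these blocking sets are minimal as soon as every point of $\bar B$ lies on two tangent lines. The only proof known to us is the original one, which studies how the elements of a Desarguesian spread meet the ambient space of the cone. We will see that this study can be avoided. The two tangent lines force each point of the cone to lie on fewer than $q^{nt-kt}$ secant lines, field reduction cannot increase this number, and a point on so few secant lines always lies on a tangent $(k-1)$-space.

Section \ref{S2} fixes the notation for field reduction, and Section \ref{S3} contains two lemmas on secant lines, valid for arbitrary point sets. In Section \ref{S4} we deduce the main result (Theorem \ref{main}) and compare the two proofs. We close with two complements, not needed for Theorem \ref{main}, on what happens when $\bar B$ has a point on just one tangent line.

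\section{Field reduction}\label{S2}

Let $q$ be a prime power, let $t\geq 1$ and let $1\leq k\leq n-1$. We write
$$m=nt-kt \qquad\mbox{and}\qquad \theta_i(q)=\frac{q^{i+1}-1}{q-1},$$
so that a point of $\PG(i+1,q)$ lies on $\theta_i(q)$ lines.

The vector space $\F_{q^t}^n$ defines $\PG(n-1,q^t)$ and, when scalars are restricted to $\F_q$, it defines $\PG(nt-1,q)$. An $(r-1)$-space of the former thus becomes an $(rt-1)$-space of the latter, called its {\em field reduction}. The field reductions of the points form the {\em Desarguesian spread} $\D$, and we use the same symbol for a point and for its spread element.

For a point $P=\langle v\rangle_{\F_q}$ of $\PG(nt-1,q)$, let $\B(P)$ be the point $\langle v\rangle_{\F_{q^t}}$ of $\PG(n-1,q^t)$. For a point set $U$, put $\B(U)=\{\B(P):P\in U\}$. A subspace contains $\B(P)$ precisely when its field reduction contains $P$. Further background can be found in the survey \cite{LV}.

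\section{Blocking sets and secant lines}\label{S3}

Let $B$ be a point set in a projective space. A subspace is {\em tangent} to $B$ if it contains exactly one point of $B$, and a {\em secant} to $B$ is a line containing at least two points of $B$. If $B$ meets all $(k-1)$-spaces, it is a {\em blocking set with respect to $(k-1)$-spaces}; in a plane, `blocking set' refers to lines. Such a set is {\em minimal} if none of its points can be removed, that is, if each of its points lies on a tangent $(k-1)$-space.

\subsection{Secant lines under field reduction}

\begin{lemma}\label{reduce}
Let $K$ be a point set in $\PG(nt-1,q)$ and let $P\in K$. Every secant to $\B(K)$ through $\B(P)$ equals $\langle\B(g)\rangle$ for some secant $g$ to $K$ through $P$. In particular, $\B(P)$ lies on at most as many secants to $\B(K)$ as $P$ does to $K$.
\end{lemma}

\begin{proof}
Such a secant joins $\B(P)$ to a different point $\B(R)$ with $R\in K$. Take $g=\langle P,R\rangle$. Since $\F_q$-linear combinations are $\F_{q^t}$-linear combinations, $\langle\B(g)\rangle=\langle\B(P),\B(R)\rangle$.
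\end{proof}

\subsection{Points on few secant lines}

The next lemma is the lower bound of Bose and Burton \cite{BB}, read in the quotient space at a point. This way of finding tangent spaces is standard (see e.g.\ the proof of \cite[Lemma 4.4]{ADD}). We include the argument.

\begin{lemma}\label{few}
Let $B$ be a point set in $\PG(n-1,q^t)$. A point $X\in B$ which lies on fewer than $\theta_{n-k}(q^t)$ secants to $B$ lies on a tangent $(k-1)$-space. In particular, this holds if $X$ lies on fewer than $q^m$ secants.
\end{lemma}

\begin{proof}
Let $T$ be a tangent space through $X$ of the largest possible dimension $d$, and suppose that $d\leq k-2$. Each $(d+1)$-space through $T$ contains a secant through $X$, and is spanned by $T$ and this secant. Hence $X$ lies on at least $\theta_{n-d-2}(q^t)\geq\theta_{n-k}(q^t)\geq q^m$ secants, a contradiction. So $d\geq k-1$, and any $(k-1)$-space of $T$ through $X$ will do.
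\end{proof}

\section{Minimal blocking sets from cones}\label{S4}

\subsection{The construction and its minimality}

\begin{construction}[{\cite[Construction 1]{VdV}}]\label{con}
In $\PG(nt-1,q)$, take an $(m-2)$-space $\Omega$ and a plane $\Gamma$ disjoint from it. They span an $(m+1)$-space $\Pi$. Given a blocking set $\bar B$ of $\Gamma$, form the cone $K=\bigcup_{\bar P\in\bar B}\langle\Omega,\bar P\rangle$ and put $B=\B(K)$.
\end{construction}

\begin{theorem}[{\cite[Theorem 4.4]{VdV}}]\label{main}
Suppose that each point of $\bar B$ lies on at least two lines of $\Gamma$ tangent to $\bar B$. Then $B$ is a minimal blocking set with respect to $(k-1)$-spaces in $\PG(n-1,q^t)$.
\end{theorem}

\begin{proof}
The field reduction of a $(k-1)$-space has codimension $m$, so it contains a line $g$ of $\Pi$. Either $g$ meets $\Omega$, or $g$ projects from $\Omega$ onto a line of $\Gamma$, which meets $\bar B$. So $g$ meets $K$, and $B$ is a blocking set.

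Now let $P\in K$, and choose $\bar P\in\bar B$ such that $P$ lies in the $(m-1)$-space $\mu=\langle\Omega,\bar P\rangle$. Joining $\Omega$ to two tangent lines at $\bar P$ gives two $m$-spaces $H_1$, $H_2$ with
$$H_1\cap K=H_2\cap K=H_1\cap H_2=\mu.$$
Each $H_i$ contains $q^{m-1}$ lines through $P$ that are not in $\mu$, and these $2q^{m-1}$ distinct lines are tangent to $K$. As $P$ lies on $\theta_m(q)$ lines of $\Pi$, the number of secants to $K$ through $P$ is at most
$$\theta_m(q)-2q^{m-1}=q^m-q^{m-1}+\frac{q^{m-1}-1}{q-1}<q^m.$$
By Lemma \ref{reduce}, $\B(P)$ lies on fewer than $q^m$ secants to $B$. By Lemma \ref{few}, it lies on a tangent $(k-1)$-space. Hence $B$ is minimal.
\end{proof}

\begin{remark}
The proof that $B$ is blocking and the choice of $H_1$, $H_2$ are taken from \cite[Lemmas 4.1 and 4.3]{VdV}, and a subspace is enlarged one dimension at a time in \cite[Lemma 4.2]{VdV}, as it is in Lemma \ref{few}. There, however, the subspace has to avoid all of $\Pi$ outside the spread element through $P$. When this element meets $\Pi$ in $P$ alone, the process stops one dimension short. This is the main case of the original proof. It is settled by passing to a quotient space with its induced Desarguesian spread, and estimating how many spread elements meet the image of $\Pi$ in a single point.

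Our contribution is to count the secants to $K$ inside $\Pi$, where the spread plays no role, and to transfer the bound by Lemma \ref{reduce}. The case distinction, the induced spread and the estimate on its intersections then all disappear.
\end{remark}

\begin{remark}
Lemmas \ref{reduce} and \ref{few} do not require a cone. If $K$ is any blocking set with respect to $(kt-1)$-spaces in $\PG(nt-1,q)$, each of whose points lies on fewer than $\theta_{n-k}(q^t)$ secants, then $\B(K)$ is a minimal blocking set with respect to $(k-1)$-spaces. For example, a point of an $m$-space lies on $\theta_{m-1}(q)<q^m$ of its lines. This recovers the minimality of linear blocking sets \cite[Corollary 3.4]{VdV}.
\end{remark}

\subsection{Bases with a point on only one tangent line}

A computer search reported in \cite[Section 4.3]{VdV} shows that Theorem \ref{main} can fail when $\bar B$ is a Hermitian curve. In fact it can fail for every minimal blocking set excluded by the hypothesis.

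\begin{proposition}
Let $t\geq2$ and $k\geq 2$, and let $\bar B$ be a blocking set of $\PG(2,q)$ with a point on exactly one tangent line. Then $\Omega$, $\Gamma$ and a copy of $\bar B$ in $\Gamma$ can be chosen so that the set $B$ of Construction \ref{con} is not minimal.
\end{proposition}

\begin{proof}
Let $L$ be the field reduction of an $(n-k)$-space, so that $\dim L=m+t-1$, and let $X\in\D$ be contained in $L$. Take an $m$-space $H$ of $L$ meeting $X$ in a single point $P$. Write $H=\langle\Omega,\ell\rangle$, where $\ell$ is a line through $P$ and $\Omega$ is an $(m-2)$-space disjoint from $\ell$. Since $k\geq2$, there is a plane $\Gamma$ with $\Gamma\cap L=\ell$. Place $\bar B$ in $\Gamma$ so that $P\in\bar B$ and $\ell$ is the only tangent line at $P$. We have $\Pi\cap L=H$, and hence $\Pi\cap X=\{P\}$.

Suppose that $S$ is the field reduction of a $(k-1)$-space tangent to $B$ at $X$. Then $S\cap K=X\cap K=\{P\}$. As $S$ has codimension $m$, it contains a line $g$ of $\Pi$ through $P$. This line is tangent to $K$, so it projects from $\Omega$ onto $\ell$, that is, $g\subseteq H$. Since $g\not\subseteq X$, the span $\langle\B(g)\rangle$ is a line, and its field reduction is a $(2t-1)$-space of $S\cap L$. But $\Omega$ has codimension $t+1\leq 2t-1$ in $L$. So $S$ meets $\Omega$, which contradicts $S\cap K=\{P\}$.
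\end{proof}

On the other hand, one tangent line is enough when the cone is suitably placed. In \cite[Construction 2]{VdV}, the space $\Pi$ contains the field reduction $\nu$ of an $(n-k-1)$-space, with $\dim(\Omega\cap\nu)=m-4$, so that $\Pi=\langle\Omega,\nu\rangle$. The following statement therefore contains \cite[Theorem 4.10]{VdV}.

\begin{proposition}
In Construction \ref{con}, let $t\geq 2$, let $\bar B$ be minimal, and suppose that $\Pi=\langle\Omega,\nu\rangle$, where $\nu$ is the field reduction of an $(n-k-1)$-space. Then $B$ is minimal.
\end{proposition}

\begin{proof}
Let $P\in K$ and $X=\B(P)$. We check that Lemma \ref{few} applies to $X$. If $P\in\nu$, then $X\subseteq\Pi$, and every secant to $B$ through $X$ equals $\langle\B(\tau)\rangle$ for some $t$-space $\tau$ of $\Pi$ through $X$. There are only $\theta_{m+1-t}(q)<q^m$ such spaces.

If $P\notin\nu$, then $G=\langle P,\nu\rangle$ is a hyperplane of $\Pi$, and we count secants as in Lemma \ref{reduce}. The lines of $G$ through $P$ all meet $\nu$, so they account for at most $|\B(\nu)|=\theta_{n-k-1}(q^t)$ secants to $B$. There remain $q^m$ lines of $\Pi$ through $P$. As in the proof of Theorem \ref{main}, a tangent line to $\bar B$ gives an $m$-space $H$ through $\Omega$ and $P$ which meets $K$ in an $(m-1)$-space $\mu$. Since $\Omega\not\subseteq G$, both $\mu$ and $G\cap H$ are proper subspaces of $H$, so some point of $H$ lies in neither. Joining it to $P$, we see that one of the $q^m$ remaining lines is tangent to $K$. Hence $X$ lies on at most $\theta_{n-k-1}(q^t)+q^m-1<\theta_{n-k}(q^t)$ secants to $B$.
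\end{proof}

\begin{thebibliography}{9}

\bibitem{ADD} S. Adriaensen, M. De Boeck and L. Denaux. Blocking subspaces with points and hyperplanes. {\em Australas. J. Combin.} {\bf 85} (2023), 340--349. arXiv:2208.14773.

\bibitem{BB} R.C. Bose and R.C. Burton. A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes. {\em J. Combin. Theory} {\bf 1} (1966), 96--104.

\bibitem{LV} M. Lavrauw and G. Van de Voorde. Field reduction and linear sets in finite geometry. In {\em Topics in Finite Fields}, Contemp. Math. {\bf 632}, Amer. Math. Soc., 2015. arXiv:1310.8522.

\bibitem{MPS} F. Mazzocca, O. Polverino and L. Storme. Blocking sets in $\PG(r,q^n)$. {\em Des. Codes Cryptogr.} {\bf 44} (2007), 97--113.

\bibitem{VdV} G. Van de Voorde. Constructing minimal blocking sets using field reduction. arXiv:1512.04822 (2015).

\end{thebibliography}

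\end{document}
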